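\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand\mc{\mathscr}
\newcommand\wt{\widetilde}
\newcommand\Sy{\mathfrak{S}}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\lcm}{lcm}
\begin{document}
\title{Enumeration of Graphs by Motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The motion of a graph is the least number of vertices moved by a nonidentity automorphism. Bi-point-determining graphs, which were counted by Gessel and Li, are the graphs of motion greater than $2$. We extend their formula to graphs of motion greater than $k$, for every $k$. The count is governed by a series $W_k(x,t)$, which we show to be an explicit sum of $\lfloor k/2\rfloor$ logarithms plus a series in $t$ with polynomial coefficients. For $k\le7$ we obtain closed formulas for the labeled, unlabeled and connected cases. This range is sharp, in that $W_k$ is a polynomial in $t$ if and only if $k\le7$.
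\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

The \emph{motion} of a graph is the least number of vertices moved by a nonidentity automorphism. An asymmetric graph has infinite motion. A transposition is an automorphism exactly when its two vertices have the same open or the same closed neighborhood, so the graphs of motion greater than $2$ are the \emph{bi-point-determining} graphs. Building on work of Read~\cite{read}, Gessel and Li~\cite[Theorem 4.4]{gl} proved that the species $\mc G$ of graphs is the composition of the species of bi-point-determining graphs with that of cographs. They deduced the generating series $\mc G(2\log(1+x)-x)$ and the corresponding cycle index. At the other extreme, the $n$-vertex graphs of motion greater than $n$ are the asymmetric graphs, whose enumeration is an old problem~\cite[p.~220]{hp}. This paper is about the classes in between.

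The method of Gessel and Li has been applied to special classes of graphs~\cite{hardt} and to the joint distribution of siblings and leaves~\cite{fgr}, but the symmetries removed there are still transpositions. For automorphisms with larger support there are asymptotic results of Cameron~\cite{cameron} and of Ahlman and Koponen~\cite{ak}, and recent estimates for double transpositions in~\cite{bhmv}. Montero and Poto\v cnik~\cite{mp} classified the vertex-transitive graphs of motion $4$ and showed that the motion of a vertex-transitive graph is never an odd prime. The pentagons and the ladders of width two used below occur in their classification. We know of no exact enumeration of the graphs of motion greater than $k$ for any fixed $k\ge4$.

Let $B_k(x,t)$ be the exponential generating series of graphs with vertices colored arbitrarily in $t$ colors, in which every nonidentity color-preserving automorphism moves more than $k$ vertices. Setting $t=1$ gives the uncolored count. Let $\Theta$ be the linear operator $t^r\mapsto2^{\binom r2}t^r$. There is a unique series $W_k$ with
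\[
B_k(x,t)=\Theta\exp\bigl(\Theta^{-1}W_k(x,t)\bigr),
\]
and the formula of Gessel and Li corresponds to $W_2=t(2\log(1+x)-x)$. We prove that for every $k\ge2$,
\[
W_k(x,t)=\sum_{b=1}^{\lfloor k/2\rfloor}R_b(t)\log(1+x^b)+\sum_{r\ge1}Q_{k,r}(x)\,t^r .
\]
Here the $R_b$ are explicit polynomials independent of $k$, and each $Q_{k,r}$ is a polynomial given by a finite sum. For $k\le7$ we determine $W_k$ and its unlabeled analogue completely. Besides two new logarithms, the formulas have terms coming from the pentagon, the heptagon, the $3\times3$ rook's graph and the Petersen graph. For every $k\ge8$ we prove that infinitely many $Q_{k,r}$ are nonzero, so that no finite formula of this shape exists. Finitely many terms still give the number of labeled graphs to any prescribed exponential precision. We do not know whether the exact number can be computed in polynomial time when $k\ge8$.

In section~\ref{sec-atoms} we interpret $W_k$ and its cycle index version by means of a generalized superimposition (Theorem~\ref{thm-exp}). Section~\ref{sec-all} contains the formula for all $k$ (Theorem~\ref{thm-all}). In section~\ref{sec-refl} we classify the ways in which minimal automorphisms moving at most seven vertices can overlap (Theorem~\ref{thm-systems}), and in section~\ref{sec-seven} we derive the closed formulas (Theorems~\ref{thm-labeled} and~\ref{thm-unlabeled}). Section~\ref{sec-eight} treats $k\ge8$ (Theorem~\ref{thm-eight}). Numerical values are given in the appendix.

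\section{Atoms and Superimposition of Partitioned Graphs}\label{sec-atoms}

Our notation for species follows~\cite{bll}. Fix $k\ge2$, and let $\mc B^{(k)}$ be the species of graphs of motion greater than $k$. The inclusion--exclusion in this section is an equivariant form of the familiar cluster method (compare~\cite{gj}), and $\Theta$ is the usual conversion between graphic and exponential generating functions~\cite{pd}.

A \emph{partitioned graph} $(H,\pi)$ is a nonempty graph $H$ with a partition $\pi$ of its vertices, whose blocks we call \emph{ports}. A \emph{symmetry} of $(H,\pi)$ is an automorphism of $H$ that permutes the ports. An \emph{automorphism} of $(H,\pi)$ is a symmetry that maps each port to itself. A colored graph is regarded as partitioned into its color classes. We write $\rho\le\pi$ if $\rho$ refines $\pi$.

The \emph{support} of a permutation is the set of points it moves. An \emph{atom} is an inclusion-minimal support of a nonidentity automorphism. An atom, or an automorphism, is \emph{small} if it involves at most $k$ vertices. Thus the motion exceeds $k$ if and only if there is no small atom.

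\begin{dfn}
A \emph{cluster} of $(H,\pi)$ is a set of small atoms that covers all the vertices and has connected intersection graph. For a group $K$ of symmetries let
\[
\omega_K(H,\pi)=\sum_T(-1)^{|T/K|},
\]
summed over the $K$-invariant clusters $T$, except that $\omega_K=1$ if $H$ has one vertex. Define $w_K$ by M\"obius inversion over $K$-invariant partitions:
\begin{equation}\label{eqn-w}
\omega_K(H,\pi)=\sum_{\rho\le\pi}w_K(H,\rho).
\end{equation}
We write $\omega_\sigma,w_\sigma$ if $K=\langle\sigma\rangle$, and $\omega,w$ if $K$ is trivial.
\end{dfn}

Let $\mathbf H$ be a set of disjoint partitioned graphs. A \emph{superimposition} of $\mathbf H$ is obtained from their union by joining each two ports of different members either completely or not at all. When every member has one port, this is the superimposition of~\cite{gl}.

\begin{lem}\label{lem-count}
Let $K$ be a group of permutations of $V$. The number of $K$-invariant graphs on $V$ of motion greater than $k$ is
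\[
\sum_{\mathbf H}2^{e_K(\mathbf H)}\prod_{(H,\pi)\in\mathbf H/K}w_{K_H}(H,\pi).
\]
Here $\mathbf H$ runs over the $K$-invariant sets of partitioned graphs whose vertex sets partition $V$, $K_H$ is the stabilizer of $H$, and $e_K(\mathbf H)$ is the number of $K$-orbits on pairs of ports from different members. If $K$ is trivial, $t$-colored graphs are counted by inserting a factor $t$ for each port.
\end{lem}

\begin{proof}
Let $G$ be a $K$-invariant graph. The sum of $(-1)^{|T/K|}$ over all $K$-invariant sets $T$ of small atoms is $1$ if there is no small atom, and $0$ otherwise. For $U\subseteq V$, let $\pi_U$ group the vertices of $U$ by their color and their neighbors outside $U$. The automorphisms of $G$ supported in $U$ are those of $(G[U],\pi_U)$.

The unions of the connected components of $T$, together with the uncovered vertices as singletons, form a $K$-invariant partition $\Pi$ of $V$. Given $\Pi$, we recover $T$ from a $K_U$-invariant cluster on one block $U$ in each orbit of nonsingleton blocks. Hence
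\begin{equation}\label{eqn-indicator}
[\,G\text{ has motion}>k\,]=\sum_\Pi\ \prod_{U\in\Pi/K}\omega_{K_U}(G[U],\pi_U).
\end{equation}
Expand each factor by~\eqref{eqn-w}, and transport the chosen partitions by $K$. We get a sum over invariant sets $\mathbf H$ of partitioned graphs $(G[U],\rho_U)$ with $\rho_U\le\pi_U$. These inequalities say exactly that $G$ is a superimposition of $\mathbf H$ with monochromatic ports. Since $\mathbf H$ has $2^{e_K(\mathbf H)}$ invariant superimpositions, summing over $G$ proves the lemma.
\end{proof}

The numbers in Lemma~\ref{lem-count} determine the species $\mc B^{(k)}$, but we need only cyclic groups $K$. Introduce variables $t_1,t_2,\dots$ alongside the power sums $p_1,p_2,\dots$. Write $p_\sigma$ and $t_{\sigma|\pi}$ for the monomials recording the cycle types of $\sigma$ on vertices and on ports, and define
\[
Z_k=\sum_{n\ge1}\frac1{n!}\sum_{(H,\pi,\sigma)}w_\sigma(H,\pi)\,p_\sigma\,t_{\sigma|\pi},
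\]
where $(H,\pi)$ is a partitioned graph on $[n]$ and $\sigma$ is a symmetry of it.

There is a second description of $Z_k$. Let $\theta$ be a permutation of a finite set of colors, and give $t_l$ the value of the number of fixed points of $\theta^l$. Then $t_{\sigma|\pi}$ counts the colorings $c$ that are constant on ports and satisfy $c\sigma=\theta c$. So by~\eqref{eqn-w},
\begin{equation}\label{eqn-colored}
Z_k=\sum_{n\ge1}\frac1{n!}\sum_{\substack{(H,c,\sigma)\\ \sigma H=H,\ c\sigma=\theta c}}\omega_\sigma(H,c)\,p_\sigma .
\end{equation}
As $\theta$ varies, these values determine the coefficients of $Z_k$ as polynomials in the $t_l$.

Let $W_k(x,t)$ be the specialization of $Z_k$ at $p_1=x$, $t_1=t$ and $p_i=0$ for $i>1$. Let $\wt W_k$ be its specialization at $p_i=x^i$. Extend $\Theta$ by $\Theta t_\lambda=2^{e(\lambda)}t_\lambda$, where
\[
e(\lambda)=\sum_i\lfloor\lambda_i/2\rfloor+\sum_{i<j}\gcd(\lambda_i,\lambda_j)
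\]
is the number of orbits on unordered pairs of a permutation of type $\lambda$. Finally let $\Exp F=\exp\sum_{l\ge1}F^{[l]}/l$, where $F^{[l]}$ results from the substitutions $p_i\mapsto p_{li}$, $t_i\mapsto t_{li}$, $x\mapsto x^l$.

\begin{thm}\label{thm-exp}
We have $B_k(x,t)=\Theta\exp(\Theta^{-1}W_k)$. The cycle index and the type generating series of $\mc B^{(k)}$ are obtained by setting all $t_i=1$ in
\[
\Theta\Exp(\Theta^{-1}Z_k)\qquad\text{and}\qquad\Theta\Exp(\Theta^{-1}\wt W_k),
\]
respectively.
\end{thm}

\begin{proof}
Apply Lemma~\ref{lem-count} with $K=\langle\sigma\rangle$. An orbit of $l$ members of $\mathbf H$ is determined by one member $(H,\pi)$ and its symmetry $\sigma^l$. The cycles of $\sigma$ on the vertices and ports of this orbit are those of $\sigma^l$ on $(H,\pi)$, lengthened by a factor $l$. The orbit accounts for $e(\sigma^l|\pi)$ orbits on pairs of ports lying in a common member.

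By the usual computation of the cycle index of a set of structures, $\Exp(\Theta^{-1}Z_k)$ therefore enumerates the pairs $(\mathbf H,\sigma)$ with weight $\prod w$, divided by $2$ for each orbit on pairs of ports in a common member. Then $\Theta$ supplies a factor $2$ for every orbit on pairs of ports, which leaves $2^{e_K(\mathbf H)}$. This proves the formula for the cycle index, and the type generating series is a specialization. The first formula is the case of trivial $K$ with colors.
\end{proof}

\section{Graphs of Motion Greater than $k$}\label{sec-all}

\begin{dfn}
A \emph{rung type} of width $b$ is a triple $(\Lambda,d,c)$, where $\Lambda$ is a connected graph on $[b]$, $d$ is a symmetric $b\times b$ matrix of zeros and ones, and $c$ is a coloring of $[b]$. It is \emph{rigid} if no nonidentity automorphism $\alpha$ of $\Lambda$ satisfies $c(\alpha u)=c(u)$ and $d(\alpha u,v)=d(u,v)$ for all $u,v$.

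The \emph{ladder} of this type with $m$ rungs has vertex set $[m]\times[b]$, and $(i,u)$ has color $c(u)$. Distinct vertices $(i,u)$ and $(j,v)$ are adjacent if exactly one of the following holds: $d(u,v)=1$; or $i=j$ and $uv$ is an edge of $\Lambda$. The \emph{rungs} are the sets $\{i\}\times[b]$ and the \emph{columns} are the sets $[m]\times\{u\}$. A ladder is \emph{long} if its type is rigid, $2b\le k$ and $m>k$.
\end{dfn}

Let $b!\,R_b(t)$ be the number of rigid types of width $b$ with $t$ colors. For $\tau\in\Sy_b$, let $R_\tau$ be the polynomial in the $t_l$ that counts the rigid types with $\Lambda$ and $d$ invariant under $\tau$ and with $c\tau=\theta c$. As in the arithmetic product of species~\cite{mm}, put $p_j\boxtimes p_\tau=\prod_l p_{\lcm(j,l)}^{\gcd(j,l)}$, where $l$ runs over the cycle lengths of $\tau$ with multiplicity. Let $M=(2k^2)^{2k^2}$.

\begin{thm}\label{thm-all}
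For every $k\ge2$,
\[
Z_k=\sum_{b=1}^{\lfloor k/2\rfloor}\frac1{b!}\sum_{\tau\in\Sy_b}R_\tau\sum_{j\ge1}\frac{\mu(j)}j\log(1+p_j\boxtimes p_\tau)+\sum_\lambda Q_{k,\lambda}\,t_\lambda,
\]
where $Q_{k,\lambda}$ is a polynomial in the $p_i$ of degree at most $M|\lambda|$, with $\deg p_i=i$. In particular,
\[
W_k(x,t)=\sum_{b=1}^{\lfloor k/2\rfloor}R_b(t)\log(1+x^b)+\sum_{r\ge1}Q_{k,r}(x)\,t^r,\qquad\deg Q_{k,r}\le Mr,
\]
and the coefficient of every $t_\lambda$ in $\wt W_k$ is a polynomial in $x$.
\end{thm}

The proof rests on four lemmas. For a partitioned graph $(H,\rho)$, let $\bar\rho$ be the orbit partition of the group generated by its small automorphisms. Then $\bar\rho\le\rho$, the map $\rho\mapsto\bar\rho$ preserves order, and $(H,\bar\rho)$ has the same small automorphisms as $(H,\rho)$. We call $\rho$ \emph{closed} if $\bar\rho=\rho$.

\begin{lem}\label{lem-closed}
Fix $H$ and a group $K$ of automorphisms of $H$. If a function $f$ on the $K$-invariant partitions satisfies $f(\rho)=f(\bar\rho)$, then its M\"obius transform vanishes outside the closed partitions. In particular, $w_K(H,\pi)=0$ unless $\pi$ is closed.
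\end{lem}

\begin{proof}
Invert $f$ in the poset of closed invariant partitions, and extend the result by zero. A closed partition refines $\pi$ if and only if it refines $\bar\pi$, so this extension is the M\"obius transform of $f$.
\end{proof}

\begin{lem}\label{lem-long}
The small automorphisms of a long ladder are the small permutations $(i,u)\mapsto(\alpha i,u)$. Hence its small atoms are the unions of two rungs, and its rungs and columns are determined by the partitioned graph. Moreover, $(H,\rho)$ is a long ladder if and only if $(H,\bar\rho)$ is one.
\end{lem}

\begin{proof}
A small automorphism fixes some rung pointwise. If it sends $(i,u)$ to a different vertex $(j,v)$, then comparing adjacencies with that rung shows that rows $u$ and $v$ of $d$ agree. So it is also an automorphism of the disjoint union of $m$ copies of $\Lambda$, preserving colors and rows of $d$. It therefore permutes the rungs, and by rigidity it preserves each column.

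If $(H,\rho)$ is a long ladder, then $\bar\rho$ is the partition into columns, and $(H,\bar\rho)$ is a long ladder. Conversely, if $(H,\bar\rho)$ is a long ladder, then $(H,\rho)$ is a ladder with the same rungs. Its type is rigid, since otherwise it would have a small automorphism within a rung, which would preserve $\bar\rho$.
\end{proof}

Suppose that $\pi$ is closed. Form $H'$ from $H$ by complementing the edges inside each port, and between each two ports, wherever their density exceeds $1/2$. (This is a standard normalization in the study of graph isomorphism.) For every $\rho\le\pi$, the partitioned graphs $(H,\rho)$ and $(H',\rho)$ have the same automorphisms.

\begin{lem}\label{lem-degree}
If $\pi$ is closed, then $H'$ has maximum degree less than $2k^2$. If in addition $H'$ is connected, then every port has at most $M$ vertices.
\end{lem}

\begin{proof}
Form an auxiliary graph by joining $u$ to $g(u)$ for each small automorphism $g$ moving $u$. It is invariant under automorphisms, and its components are the ports. Let $u_0,\dots,u_l$ be a geodesic in it, with $g(u_0)=u_1$. Each $u_j$ is at different distances from $u_0$ and $u_1$, so $g$ moves every $u_j$. Thus $l\le k-1$.

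The neighborhoods of $u$ and $g(u)$ in $H'$ differ only within $\supp g$. So the neighborhoods of two vertices $u,u'$ of a port $O$ differ in at most $k(k-1)$ places. On the other hand, the automorphism group is transitive on each port, so each neighbor of $u$ in $H'$ is adjacent to at most half of $O$. Averaging over $u'\in O$ gives $\frac12\deg u\le k(k-1)$.

Let $H'$ be connected. We may assume that it has more than $k$ vertices. For small $g$, each vertex $u$ is within distance $k$ of a vertex fixed by $g$, and so within distance $2k$ of $g(u)$. Hence each port lies in a ball of radius $2k^2$, which has at most $M$ vertices.
\end{proof}

\begin{lem}\label{lem-dichotomy}
Suppose that $\pi$ is closed, $\rho\le\pi$, and $(H,\rho)$ has a cluster. Then either every block of $\pi$ has at most $M$ vertices, or $(H,\rho)$ is a ladder of rigid type and width at most $k/2$.
\end{lem}

\begin{proof}
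By Lemma~\ref{lem-degree} we may assume that $H'$ is disconnected. Consider an automorphism $g$ of $(H',\rho)$. If $g$ preserves a component, its restriction to that component is an automorphism. If $g$ maps a component to another, then there is an automorphism that exchanges these two and fixes everything else. So an atom either lies in one component, or is the union of two components that are isomorphic as partitioned graphs and have no nonidentity automorphisms.

Atoms of the two kinds cannot meet. Since there is a cluster, all components are therefore isomorphic, have no nonidentity automorphisms, and have at most $k/2$ vertices. Take them as rungs, and let $d$ record where edges were complemented.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-all}]
Write $\omega_\sigma=\omega'_\sigma+\omega''_\sigma$, where $\omega'_\sigma$ agrees with $\omega_\sigma$ on long ladders and is zero elsewhere. Let $w_\sigma=w'_\sigma+w''_\sigma$ be the corresponding decomposition. By Lemmas~\ref{lem-closed} and~\ref{lem-long}, if $w''_\sigma(H,\pi)\ne0$ then $\pi$ is closed. Moreover, unless $H$ is a single vertex, some $(H,\rho)$ with $\rho\le\pi$ has a cluster and is not a long ladder. By Lemma~\ref{lem-dichotomy}, $H$ then has at most $M|\pi|$ vertices or at most $k^2/2$ vertices. So $w''$ contributes only to the polynomials $Q_{k,\lambda}$.

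We compute the contribution of $\omega'$ from~\eqref{eqn-colored}. By Lemma~\ref{lem-long}, a labeled long ladder is a rigid type together with a labeling of $[m]\times[b]$, taken up to the action of $\Sy_m\times\Sy_b$. Its symmetries have the form $(\alpha,\tau)$, and its clusters are the connected graphs on $[m]$. Let
\[
F=\sum_{m\ge1}\frac1{m!}\sum_{\alpha\in\Sy_m}p_\alpha\sum_T(-1)^{|T/\langle\alpha\rangle|},
\]
where $T$ runs over the edge sets of $\alpha$-invariant connected graphs on $[m]$. Without the condition of connectivity, the inner sum vanishes for $m\ge2$. Thus $\Exp F=1+p_1$, and so
\begin{equation}\label{eqn-F}
F=\sum_{j\ge1}\frac{\mu(j)}j\log(1+p_j),\qquad F(x,x^2,\dots)=x-x^2 .
\end{equation}
(The second identity says that $1+x=(1-x^2)/(1-x)$.) The cycle monomial of $(\alpha,\tau)$ is obtained from $p_\alpha$ by the substitution $p_j\mapsto p_j\boxtimes p_\tau$. This gives the logarithmic terms, apart from the finitely many terms with $m\le k$, which we absorb into the $Q_{k,\lambda}$. Finally, at $p_i=x^i$ the sum over $j$ in the theorem equals $x^b-x^{2b}$.
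\end{proof}

The degree bound makes each $Q_{k,r}$ a finite sum. Finitely many of them already count labeled graphs to high precision.

\begin{cor}\label{cor-trunc}
Fix $k\ge2$ and $R\ge1$. If the terms in $t^r$ with $r>R$ are deleted from $W_k$, then the number of labeled $n$-vertex graphs given by Theorem~\ref{thm-exp} changes by at most $n^{O(1)}2^{\binom n2-(R+1)n}$.
\end{cor}

\begin{proof}
Let $(H,\pi)$ have $u>1$ vertices and $r$ ports, with $w(H,\pi)\ne0$. Then $\pi$ is closed and every vertex is moved by a small automorphism, so $u\ge2r$. Inverting~\eqref{eqn-indicator} over set partitions gives $|\omega|\le u^{2u}$, and inverting~\eqref{eqn-w} gives $|w|\le u^{4u}$. By Lemma~\ref{lem-degree}, a given $\pi$ is closed for at most $2^{\binom{r+1}2}u^{2k^2u}$ graphs $H$.

Now consider the nonzero terms in Lemma~\ref{lem-count} that have $n-j$ ports in all. Their nonsingleton members cover at most $2j$ vertices, so their total absolute value is at most $n^{O(j)}2^{\binom{n-j}2}$. The deleted terms have $R<j<n$. Since $\binom{n-j}2=\binom n2-j(2n-j-1)/2$, summing over these $j$ gives the bound.
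\end{proof}

\section{Reflections}\label{sec-refl}

In this section we work in an arbitrary colored graph.

\begin{lem}\label{lem-atoms}
An atom with at most seven vertices has $2s$ vertices, where $s\le3$. It is the support of exactly one automorphism, which is an involution.
\end{lem}

\begin{proof}
Suppose that an automorphism is a single cycle of odd prime length $q$. Label its support by $\mathbb Z_q$ along the cycle. Then $i\mapsto-i$ is a nonidentity automorphism with smaller support. The same holds for a product of two $3$-cycles. Indeed, the edges between the two cycles are described by a subset of $\mathbb Z_3$, and after shifting the labels on one cycle this subset is invariant under negation.

The automorphisms supported in an atom act semiregularly on it, and by the previous paragraph they form a $2$-group. If this group had order $4$, the atom would induce a regular graph on four vertices, all with the same color and the same outside neighbors. Some transposition would then be an automorphism. So the group has order $2$.
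\end{proof}

We call this involution a \emph{reflection} of \emph{width} $s$, and we call its $2$-cycles \emph{pairs}. Two pairs of an involutory automorphism are \emph{linked} if the edges between them form a perfect matching. Otherwise they are joined completely or not at all. The \emph{link graph} has the pairs as its vertices. If there are two or three pairs, we say that two of them are \emph{alike} if they have the same color, have the same neighbors outside the support, are both edges or both nonedges, and are both linked to the third pair if there is one.

\begin{lem}\label{lem-criterion}
\textup{(a)} An involutory automorphism $g$ with two or three pairs is a reflection if and only if its link graph is connected and no two pairs are alike.

\textup{(b)} Suppose that $g=(12)(34)(56)$ and $h=(13)(24)(78)$ are automorphisms. They are both reflections if and only if $56$ is linked to $12$ and $78$ is linked to $13$.
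\end{lem}

\begin{proof}
(a) The product of the pairs in a component of the link graph is an automorphism, and two alike pairs can be exchanged by an automorphism fixing everything else. So the conditions are necessary.

Suppose that the link graph is connected but $g$ is not a reflection. Then $\supp g$ contains the support of a narrower reflection $f$. Since $f$ and $g$ are not conjugate, the dihedral group $\langle f,g\rangle$ contains an involution $z\ne g$ commuting with $g$. By connectivity, only $1$ and $g$ preserve every pair, so $z$ exchanges two pairs. Either $z$ or $zg$ fixes all other vertices, and so these two pairs are alike.

(b) By the symmetry $h$, the pair $56$ is linked to both or neither of $12$ and $34$, and likewise for $78$. So the stated conditions say that both link graphs are connected. If they hold, the three pairs of $g$ have different neighborhoods in $\{7,8\}$, so no two are alike. The same applies to $h$.
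\end{proof}

The \emph{diagram} of two reflections $g,h$ is the multigraph whose edges are the pairs of $g$ and the pairs of $h$. Its components are alternating paths and cycles. We write $P_j$ and $C_j$ for those with $j$ vertices. The product $gh$ acts on $P_j$ as a $j$-cycle and on $C_{2j}$ as two $j$-cycles.

\begin{lem}\label{lem-overlap}
Distinct reflections $g,h$ whose supports meet have the same width $s$. Their diagram is $sP_3$ or $P_{2s+1}$, or, if $s=3$, it may also be $C_4+2P_2$ or $2P_4$.
\end{lem}

\begin{proof}
Let $A,A'$ be linked pairs of $g$, and let $f$ be an automorphism with $f(A')=A'$. Each vertex of $A$ has exactly one neighbor in $A'$, and no vertex fixed by $g$ has this property. Hence:
\begin{enumerate}
\item[(i)] $f(A)\subseteq\supp g$;
\item[(ii)] if $f$ fixes $A'$ pointwise, then it does not exchange the two points of $A$.
\end{enumerate}
If $h$ has width $2$, then neither of its pairs is disjoint from $\supp g$. Otherwise (i) and (ii), applied to the pairs of $h$ with $f=g$, would show that $g$ fixes the other pair pointwise too.

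Suppose that $h$ is narrower than $g$. By the minimality of $\supp g$ and the last remark, $h$ has a pair $uv$ with $u$ in a pair $A$ of $g$ and $v\notin\supp g$. By (i), $h$ does not preserve a pair $A'$ linked to $A$. So $h=(uv)(u'v')$ with $u'\in A'$ and $v'\notin A'$. Let $A''$ be the third pair of $g$. If $v'\notin\supp g$, then by (i) $A''$ is linked to neither $A$ nor $A'$. If $v'\in A$, then $(gh)^5$ has support $A''$. If $v'\in A''$, then $(gh)^3$ has support $A'\cup A''$. All three cases are impossible, so the widths are equal.

It follows that every nonidentity element of $\langle g,h\rangle$ moves at least $2s$ vertices, and if $s=3$ then none is a product of two $3$-cycles. Also, $g$ and $h$ have different supports. The case $s=1$ is clear. For $s=2$ there is no component $P_2$, and $P_3+C_2$ makes $gh$ a $3$-cycle. This leaves $2P_3$ and $P_5$.

Let $s=3$. If some component has $3$, $5$, $6$ or $7$ vertices, then a nonidentity power of $gh$ of odd order is supported on these components, so they contain at least seven vertices. The diagram is then $3P_3$, $P_7$ or $P_3+P_5$, and in the last case $(gh)^5$ is a $3$-cycle. Otherwise all components have two or four vertices. Since $(gh)^2$ is a double transposition on each $P_4$ and is trivial elsewhere, the diagram is $2P_4$ or has no $P_4$. In the second case, a component $C_4$ forces $C_4+2P_2$. If there is no $C_4$ either, then $h$ exchanges the points of some pairs of $g$ and fixes the other pairs pointwise, contrary to (ii).
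\end{proof}

A \emph{system} is a nonempty set $D$ of reflections that is closed under conjugation by its members, and whose supports have connected intersection graph. We regard $D$ as a set of permutations of the union of these supports.

\begin{thm}\label{thm-systems}
Up to relabeling, every system is one of the following.
\begin{enumerate}
\item $L(s,m)$, for $s\le3$ and $m\ge2$: the transpositions of $\Sy_m$ acting on $[m]\times[s]$.
\item The reflections of a regular pentagon or heptagon.
\item $S_2\times S_2=\{(12)(34)(56),\,(13)(24)(78)\}$, or the four-element system $D_4$ generated by this and $(23)(57)(68)$.
\item On the $3\times3$ grid: $S_3\times S_2$, the three exchanges of two columns and one exchange of two rows; $S_3\times S_3$, all six such exchanges; or $S_3\wr S_2$, these six and the six conjugates of transposing the grid.
\item $S_4$ or $S_5$: the transpositions of $\Sy_4$ or $\Sy_5$ acting on the ten $2$-subsets of a five-element set.
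\end{enumerate}
\end{thm}

\begin{proof}
All members of $D$ have the same width $s$. We may assume that $|D|>1$.

\emph{Case 1: every overlap has diagram $sP_3$.} Two overlapping members generate $L(s,3)$. Take a maximal subsystem $L(s,m)$ with $m\ge3$, and suppose that another member $f$ moves $(1,u)$. For any two rungs, $f$ either fixes both pointwise, or moves exactly one of their two points in each column, to a point outside both rungs. So $f$ fixes $(j,u)$ for $j\ne1$, and hence fixes all rungs but the first. It then moves the whole first rung outside $[m]\times[s]$, which produces $L(s,m+1)$. This contradiction shows that $D=L(s,m)$.

\emph{Case 2: $s\ge2$ and some diagram is $P_{2s+1}$.} Then $D$ contains the reflections of a polygon on a set $Y$ of $2s+1$ vertices. The set $Y$ is a module, that is, each outside vertex is adjacent to all or none of it. It induces a circulant graph of prime order that is neither complete nor edgeless, so this graph and its complement are connected.

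Let $f\in D$ move a point of $Y$. The module $f(Y)$ meets $Y$, since $f$ moves only $2s$ points. If $f(Y)\ne Y$, choose $z\in f(Y)\setminus Y$. For $u\in Y\setminus f(Y)$ and $v\in Y\cap f(Y)$, we have $u\sim v$ if and only if $u\sim z$, and this does not depend on $u$. Then the graph on $Y$ or its complement is disconnected. So $f(Y)=Y$, and the restriction of $f$ to $Y$ is an automorphism. By minimality $\supp f\subset Y$, and by Lemma~\ref{lem-atoms} $f$ is a reflection of the polygon.

\emph{Case 3: the remaining systems, with $s=3$.} If $g,h$ have diagram $2P_4$, then $g,hgh$ have diagram $C_4+2P_2$. So we may assume that $D$ contains $g=(12)(34)(56)$ and $h=(13)(24)(78)$. We may exchange the labels $5,6$ or the labels $7,8$ without changing $g$ and $h$. By Lemma~\ref{lem-overlap}, another member that overlaps $g$ does one of three things:
\begin{itemize}
\item it moves one point of each pair of $g$, in each case out of $\supp g$;
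\item it exchanges two pairs and fixes the third pointwise;
\item it sends one whole pair out of $\supp g$, exchanges a point of the second pair with a point of the third, and fixes the other two points.
\end{itemize}
The same holds for $h$. So a member $f\ne g,h$ that meets $[8]$ moves at least two points of $[4]$.

It cannot move all four. Otherwise $f=(14)(23)(ab)$ with $a,b\notin[8]$, and $fgh=(56)(78)(ab)$. No narrower reflection meets the support of $f$, $g$ or $h$, so $fgh$ is a reflection. But it overlaps $g$ in just two points.

Write $\{i,\bar\imath\}=\{5,6\}$ and $\{j,\bar\jmath\}=\{7,8\}$, and let $a,b$ denote points outside $[8]$. Compare the three patterns for $g$ with those for $h$. Up to conjugation by $\langle g,h\rangle$, we find that $f$ has one of five forms, according as it moves three points of $[4]$, a pair of $g$, a pair of $h$, or a diagonal:
\begin{gather*}
\gamma:\ (1a)(2j)(3i),\qquad\beta:\ (1i)(2\bar\imath)(ja),\qquad\beta':\ (1j)(3\bar\jmath)(ia),\\
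\alpha:\ (23)(ij)(\bar\imath\bar\jmath),\qquad\delta:\ (1a)(4b)(ij).
\end{gather*}

The members of each of the types $\alpha,\delta,\beta,\beta'$ form at most one class under $\langle g,h\rangle$. Indeed, distinct reflections never share a pair, while every class of type $\alpha$ has a member with the pair $23$, and every class of type $\delta$ has a member with the pair $57$. Two distinct members exchanging $\{1,2\}$ with $\{5,6\}$ would have diagram $C_4+2P_2$, with $g$ moving all four points of the $C_4$. This was excluded above. The same argument applies to $\beta'$.

To describe how the types combine, we use the grid with rows $(1,3,5)$, $(2,4,6)$, $(7,8,a)$. We also use the identification of $1,\dots,8,a,b$ with the $2$-subsets
\[
\mathsf{AC,\ BC,\ AD,\ BD,\ AE,\ BE,\ CE,\ DE,\ CD,\ AB},
\]
under which $g=(\mathsf{AB})$ and $h=(\mathsf{CD})$.

\begin{enumerate}
\item[(1)] If $\beta$ and $\beta'$ occur, label so that they are $(15)(26)(ja)$ and $(17)(38)(ia')$. Lemma~\ref{lem-overlap} leaves two possibilities. If $(i,j)=(5,7)$ and $a'=a$, we get $S_3\times S_3$ on the grid. If $(i,j)=(6,8)$ and $a'=b\ne a$, these members are $(\mathsf{CE})$ and $(\mathsf{AE})$, and we get $S_5$.

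\item[(2)] If $\beta$ and $\delta$ occur, label so that $f=(15)(26)(8a)$ is a member, and take a member $(1a')(4b)(i8)$. It overlaps $hfh=(35)(46)(7a)$ in $4$, $i$ and at most one more point. So the diagram is $3P_3$, which forces $i=5$ and $a'=a$. This member is $(\mathsf{AD})$, and we get $S_5$. The same holds for $\beta'$ and $\delta$, by symmetry.

\item[(3)] Types $\alpha$ and $\delta$ do not both occur, since the displayed forms overlap in two points.

\item[(4)] A member of type $\gamma$ conjugates $g$ and $h$ to members of types $\beta$ and $\beta'$ with the same outside point. So we are in the grid case of (1). The conjugate $(aj)(i4)(3\bar\imath)$ of $g$ must equal $(35)(46)(8a)$, so the member is $(1a)(28)(36)$, the reflection of the grid in its antidiagonal.

\item[(5)] A member of type $\alpha$ interchanges types $\beta$ and $\beta'$ by conjugation, keeping the outside point. If either of them occurs, we are again in the grid case. The form $\alpha$ must then conjugate $(15)(26)(7a)$ to $(17)(38)(5a)$, so it is $(23)(57)(68)$, which transposes the grid.
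\end{enumerate}

Thus the members meeting $[8]$ form $S_2\times S_2$ if no type occurs, $D_4$ if only $\alpha$ occurs, $S_3\times S_2$ if only $\beta$ or only $\beta'$ occurs, and $S_4$ if only $\delta$ occurs. Otherwise they form $S_3\times S_3$, $S_3\wr S_2$ or $S_5$. In every case they cover at most two points outside $[8]$. Overlaps have at least three points, so $D$ has no other members.
\end{proof}

\section{Graphs of Motion Greater than $k$ for $k\le7$}\label{sec-seven}

Let $k\le7$. A cluster is a set of reflections, and it generates a system by conjugation. For a system $D$ on $[u]$, let $\St(D)$ be its stabilizer in $\Sy_u$. For $\sigma\in\St(D)$, let
\[
\nu_\sigma(D)=\sum_T(-1)^{|T/\langle\sigma\rangle|},
\]
summed over the $\sigma$-invariant subsets $T$ that generate $D$. Such subsets are automatically clusters. Summing over closed subsets shows that $\nu_\sigma(D)$ is the M\"obius function $\mu(\varnothing,D)$ of the lattice of $\sigma$-invariant, conjugation-closed subsets of $D$.

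Let $n_\sigma(D)$ count the colored graphs $(H,c)$ on $[u]$, with $\sigma H=H$ and $c\sigma=\theta c$, in which all members of $D$ are reflections. Then~\eqref{eqn-colored} becomes
\begin{equation}\label{eqn-systems}
Z_k=p_1t_1+\sum_D\frac1{|\St(D)|}\sum_{\sigma\in\St(D)}\nu_\sigma(D)\,n_\sigma(D)\,p_\sigma ,
\end{equation}
where $D$ runs over the systems in Theorem~\ref{thm-systems} of width at most $k/2$. This determines the cycle index of $\mc B^{(k)}$. We now evaluate its two main specializations.

\begin{thm}\label{thm-labeled}
The labeled graphs of motion greater than $k$ are counted by $\Theta\exp(\Theta^{-1}W_k)$ at $t=1$, where
\begin{align*}
W_2=W_3&=t\bigl(2\log(1+x)-x\bigr),\\
W_4=W_5&=W_3+(4t^2-t)\bigl(\log(1+x^2)-x^2\bigr)+t^2x^4+\tfrac25tx^5,\\
W_6=W_7&=W_5+\tfrac23(64t^3-12t^2+t)\bigl(\log(1+x^3)-x^3\bigr)+\bigl(16t^3-\tfrac13t\bigr)x^6\\
&\qquad+\tfrac67tx^7+(8t^3+t^2)x^8-\tfrac83t^2x^9-\bigl(2t^2-\tfrac25t\bigr)x^{10}.
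\end{align*}
\end{thm}

\begin{proof}
By~\eqref{eqn-systems}, $W_k=tx+\sum_D\nu(D)\,n(D)\,x^u/|\St(D)|$, where $\sigma$ is the identity. So it suffices to verify the following table.
\[
\begin{array}{l|c|c|c|c}
D&u&|\St(D)|&\nu(D)&n(D)\\\hline
L(s,m),\ m\ge3\text{ or }s=1&sm&s!\,m!&(-1)^{m-1}(m-1)!&s!\,R_s(t)\\
L(2,2)&4&8&-1&4t(2t-1)\\
L(3,2)&6&48&-1&32t(2t-1)(4t-1)\\
\text{pentagon}&5&20&4&2t\\
\text{heptagon}&7&42&6&6t\\
S_2\times S_2&8&32&1&256t^3\\
D_4&8&32&1&32t^2\\
S_3\times S_2&9&12&-2&16t^2\\
S_3\times S_3&9&72&4&2t\\
S_3\wr S_2&9&144&-8&2t\\
S_4&10&48&-6&16t^2\\
S_5&10&120&24&2t
\end{array}
\]

\emph{The stabilizers.} For $L(s,m)$ the stabilizer is $\Sy_m\times\Sy_s$, except that for $m=2$ it is the centralizer of the involution. For a polygon it is the affine group. In the last seven rows, the order is the number of permutations induced on $D$ times the order of the centralizer of $D$. These products are $2\cdot16$, $8\cdot4$, $6\cdot2$, $72\cdot1$, $144\cdot1$, $24\cdot2$ and $120\cdot1$.

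\emph{The M\"obius functions.} For the transpositions of $\Sy_m$ the lattice is the partition lattice, and direct products give product lattices. For a polygon the nonempty proper closed subsets are singletons. For $D_4$ we get $-(1-4+2)=1$. The members of $S_3\wr S_2$ are the orthogonal reflections in the twelve lines of $\mathbb F_3^2$. Its nonempty proper closed subsets are $12$ singletons, $4$ copies of $L(3,3)$, $18$ of $S_2\times S_2$, $9$ of $D_4$, $12$ of $S_3\times S_2$ and $2$ of $S_3\times S_3$. Hence $\nu=-(1-12+8+18+9-24+8)=-8$.

\emph{The graphs.} For $L(s,m)$ with $m\ge3$, Lemma~\ref{lem-criterion}(a) shows that the admissible graphs are the ladders of rigid type. There are $2t$ rigid types of width $1$ and $8t^2-2t$ of width $2$. In width $3$, each of the three paths $\Lambda$ gives $64t^3-8t^2$ rigid types, and the triangle gives $64t^3-24t^2+4t$. Thus
\[
R_1=2t,\qquad R_2=4t^2-t,\qquad R_3=\tfrac23(64t^3-12t^2+t).
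\]

For $m=2$, each pair has $2t$ \emph{states}, given by its color and whether it is an edge. In $L(2,2)$ there are two possible matchings, and the two states must differ. In $L(3,2)$ each connected link graph has $8$ realizations. The ends of a path must have different states, as must all three vertices of a triangle. This gives $8\bigl(3(2t)^2(2t-1)+2t(2t-1)(2t-2)\bigr)$. For a polygon, every invariant graph is admissible except the complete and edgeless ones.

In the last seven rows, every member lies in a copy of $S_2\times S_2$, so Lemma~\ref{lem-criterion}(b) applies. Suppose that $\langle D\rangle$ has $o$ orbits on vertices and $e$ orbits on pairs of vertices. The lemma imposes $l$ independent conditions, each saying that exactly one of two given orbits on pairs consists of edges. So $n(D)=2^{e-l}t^o$. In the order of the table, $(o,e,l)$ is $(3,10,2)$, $(2,6,1)$, $(2,6,2)$, $(1,3,2)$, $(1,2,1)$, $(2,5,1)$, $(1,2,1)$.
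\end{proof}

\begin{thm}\label{thm-unlabeled}
The unlabeled graphs of motion greater than $k$ are counted by $\Theta\Exp(\Theta^{-1}\wt W_k)$ at $t_1=t_2=\dots=1$, where
\begin{align*}
\wt W_2=\wt W_3&=t_1(x-2x^2),\\
\wt W_4=\wt W_5&=\wt W_3-(2t_1^2+t_2-2t_1)x^4,\\
\wt W_6=\wt W_7&=\wt W_5-\bigl(\tfrac{32}3t_1^3+8t_1t_2+\tfrac43t_3-16t_1^2\bigr)x^6\\
&\qquad+(32t_1^3-8t_1t_2+8t_1^2-2t_2)x^8 .
\end{align*}
\end{thm}

\begin{proof}
Put $p_\sigma=x^u$ in~\eqref{eqn-systems}. Since $n_\sigma(D)$ depends only on the coset $\sigma\langle D\rangle$, we need only the average of $\nu_\sigma(D)$ over each coset.

For $S_2\times S_2$, $\nu_\sigma$ is $-1$ if $\sigma$ exchanges the two members and $1$ otherwise. For $D_4$, it is $-1$ if $\sigma$ exchanges the two copies of $S_2\times S_2$ and $1$ otherwise. For $L(s,2)$ it is $-1$. We claim that all other systems contribute zero.

By~\eqref{eqn-F}, the average of $\nu_\sigma$ over $\Sy_m$, acting on its transpositions, is zero for $m\ge3$. This settles $L(s,m)$ with $m\ge3$, $S_3\times S_2$, $S_4$ and $S_5$, because in these cases each coset contains an element centralizing $D$. It also settles the trivial coset for $S_3\times S_3$. On the other coset, $\nu_\sigma$ equals $\nu_{\sigma^2}$ of the first factor, and $\sigma^2$ is uniformly distributed on that factor, so the average is again zero.

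For the polygons and for $S_3\wr S_2$, elements outside $\langle D\rangle$ fix no admissible graph. For a polygon, $\nu_\sigma+1$ is the number of members fixed by $\sigma$, and this has average $1$. For $S_3\wr S_2$, the sum of $\nu_\sigma(D')$ over all invariant closed subsets $D'$ is zero. Averaging over the group, we get one term for each conjugacy class of subsets $D'$, namely the average over its stabilizer. The empty set gives $1$, the two classes of singletons give $-2$, the class of $D_4$ gives $1$, and the other proper subsets give $0$. So $D$ itself gives $0$. This proves the claim.

For the five remaining systems, let $J\le\St(D)$ be the subgroup preserving each orbit of $\langle D\rangle$. The group $J/\langle D\rangle$ acts freely on the admissible graphs by changing the matchings. The average of $n_\sigma$ over a coset of $J$ is the number of $J$-classes of admissible graphs fixed by that coset, where colors are permuted by $\theta$. Listing the identity coset first, the contributions are
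\begin{align*}
L(1,2):&\ -2t_1x^2,\\
L(2,2):&\ -\tfrac12\bigl[2t_1(2t_1-1)+2(t_2-t_1)\bigr]x^4,\\
L(3,2):&\ -\tfrac16\bigl[8t_1(2t_1-1)(4t_1-1)+3\cdot16t_1(t_2-t_1)+2\cdot4(t_3-t_1)\bigr]x^6,\\
S_2\times S_2:&\ \tfrac12\bigl[64t_1^3-16t_1t_2\bigr]x^8,\\
D_4:&\ \tfrac12\bigl[16t_1^2-4t_2\bigr]x^8 .
\end{align*}
For $L(3,2)$, a class consists of the link graph, the three states, and one binary choice. This choice is the adjacency between the ends of a path, or whether the three matchings of a triangle form a hexagon. A cycle of $l=2$ or $3$ pairs receives distinct states in $2(t_l-t_1)$ ways. A transposition preserves two link graphs, and a $3$-cycle preserves one. In the last two lines, the nontrivial coset reduces the six, respectively four, binary choices to four, respectively two. Adding these contributions to $t_1x$ gives the result.
\end{proof}

The connected case follows at once.

\begin{cor}
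For $2\le k\le11$, the species $\mc B^{(k),c}$ of connected graphs of motion greater than $k$ satisfies
\[
\mc B^{(k)}=(1+X)\cdot\mc E\circ(\mc B^{(k),c}-X),
\]
where $\mc E$ is the species of sets.
\end{cor}

\begin{proof}
A graph has motion greater than $k$ if and only if all its components do, and no two components with at most $k/2$ vertices are isomorphic. Such a small component is asymmetric and has at most five vertices, so it is a single vertex.
\end{proof}

\section{Graphs of Motion Greater than $k$ for $k\ge8$}\label{sec-eight}

The degree of $W_k$ in $t$ is $1$ for $k\le3$, $2$ for $k=4,5$, and $3$ for $k=6,7$. We show that the pattern ends there. The obstruction is a cyclic chain of ports with four vertices each, similar to the graphs of Cai, F\"urer and Immerman~\cite{cfi}. To exclude cancellation with other clusters we reduce modulo a large prime.

\begin{thm}\label{thm-eight}
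Let $k\ge8$, let $q>M$ be a prime, and let $\kappa$ be the coefficient of $x^{4q}t^q$ in $W_k$. Then
\[
q\kappa\equiv-2^{(q-1)/2}\pmod q .
\]
Consequently $W_k$ is a polynomial in $t$ if and only if $k\le7$.
\end{thm}

\begin{proof}
We have $\kappa=\sum w(H,\pi)/|\Sigma|$, summed over isomorphism classes of partitioned graphs with $4q$ vertices and $q$ ports, where $\Sigma$ is the group of symmetries. If $w(H,\pi)\ne0$, then $\pi$ is closed. Since $q>k/2$, Lemma~\ref{lem-dichotomy} shows that every port has fewer than $q$ vertices. So $q^2$ does not divide $|\Sigma|$, and any symmetry of order $q$ permutes the ports cyclically.

If $q$ divides $|\Sigma|$, the number of elements of order $q$ is congruent to $-1$ modulo $q$, by Sylow's theorem. Therefore $q\kappa$ is congruent to $-q/(4q)!$ times the sum of $w(H,\pi)$ over labeled triples $(H,\pi,\sigma)$ in which $\sigma$ is a symmetry of order $q$. There are $(4q)!/(24q^4)$ choices for $\sigma$, and $q^3$ choices of $\pi$ for each, and all these choices are equivalent. Hence
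\begin{equation}\label{eqn-congruence}
q\kappa\equiv-\frac1{24}\sum_Hw(H,\pi)\pmod q,
\end{equation}
where now the vertex set is $\mathbb Z_q\times[4]$, the ports are $O_i=\{i\}\times[4]$, and $H$ runs over the translation-invariant graphs.

Suppose that $w(H,\pi)\ne0$. Since $\pi$ is closed, the bipartite graph between two ports is regular. Suppose that between $O_i$ and $O_{i+s}$ it is a perfect matching, the complement of one, or an $8$-cycle. Then an automorphism that is trivial on $O_i$ is trivial on $O_{i+s}$, and so by translation on every port. This is impossible, since a small automorphism is trivial on some port. So each of these bipartite graphs is empty, complete, or a union of two $4$-cycles.

In the last case the graph \emph{ties} a splitting of one port into two halves to a splitting of the other. Every automorphism preserves both splittings, and \emph{reverses} (exchanges the halves of) both or neither. Call a connected set of tied splittings a \emph{bit} if it is maximal. There is at least one bit, since otherwise every atom for every $\rho\le\pi$ would lie within a port, and there would be no cluster.

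As $\pi$ is closed, each bit is reversed by some small automorphism, so it involves at most $k$ ports. It is therefore not translation-invariant, and so it cannot contain two translates of the same splitting. A four-element set has only three splittings. Hence the bits form a single orbit under translation, and each consists of two or three splittings. Every automorphism then acts on each port through the Klein four-group. It is determined by the vector $\xi\in\mathbb F_2^{\mathbb Z_q}$ that records which bits it reverses.

Suppose that a bit has three splittings. An element of the Klein group reverses an even number of splittings, so there are $u,v$ with $\xi_i+\xi_{i+u}+\xi_{i+v}=0$ for all $i$. A small nonidentity automorphism gives a nonzero solution with at most $k$ nonzero entries. Since $q>4^{k+2}$, Dirichlet's approximation theorem provides a unit of $\mathbb Z_q$ that multiplies $u$, $v$ and the support of $\xi$ into the interval $(-q/4,q/4)$. After this change of index, the relation lifts to $\xi(z)(1+z^{-u}+z^{-v})=0$ in $\mathbb F_2[z,z^{-1}]$. This is impossible, as neither factor is zero.

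So each bit ties a splitting $\alpha$ of $O_i$ to a different splitting $\beta$ of $O_{i+s}$, where $\alpha$, $\beta$ and $s\ne0$ are fixed, and the graph on each port is invariant under the Klein group. Call such a graph a \emph{chain}. There are $3(q-1)$ choices of $(\alpha,\beta,s)$ up to replacing it by $(\beta,\alpha,-s)$. There are $2$ ways to match the halves, $8$ graphs on a port, and $2^{(q-3)/2}$ choices for the other pairs of ports. So the number of chains is $3(q-1)2^{(q+5)/2}$.

In a chain every vector $\xi$ gives an automorphism. The atoms are the sets $O_i\cup O_{i+s}$, and they are small because $k\ge8$. The clusters are the connected spanning subgraphs of a $q$-cycle, so $\omega(H,\pi)=q-1$. In the sum
\[
w(H,\pi)=\sum_{\rho\le\pi}\mu(\rho,\pi)\,\omega(H,\rho),
\]
the partitions that are not translation-invariant fall into orbits of size $q$. If $\rho<\pi$ is invariant, then the automorphisms of $(H,\rho)$ act on each port through a proper subgroup of the Klein group. So one of the three splittings, the same in every port, is never reversed. This forces $\xi$ to be constant, whence there is no small atom and $\omega(H,\rho)=0$.

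Thus $w(H,\pi)\equiv-1\pmod q$ for every chain. Substituting in~\eqref{eqn-congruence} gives $q\kappa\equiv-3\cdot2^{(q+5)/2}/24=-2^{(q-1)/2}$. The last assertion follows from this and Theorem~\ref{thm-labeled}.
\end{proof}

\appendix
\section{Numerical Values}

Theorems~\ref{thm-labeled} and~\ref{thm-unlabeled} give the following numbers of $n$-vertex graphs of motion greater than $k$. The rows $k=2,3$ count bi-point-determining graphs~\cite[A129583, A129584]{oeis}.
\[
\begin{array}{ll|rrrr}
&&n=6&n=7&n=8&n=9\\\hline
\text{labeled}&k=2,3&13824&1147488&178672128&52666091712\\
&k=4,5&7200&902880&161331840&50439617280\\
&k=6,7&5760&766080&151603200&49464737280\\\hline
\text{unlabeled}&k=2,3&36&324&5280&156088\\
&k=4,5&12&208&4331&143178\\
&k=6,7&8&152&3825&137638
\end{array}
\]
A graph with at most seven vertices and motion greater than $7$ is asymmetric. Accordingly, the last row begins with the known numbers $8$ and $152$ of asymmetric graphs~\cite[A003400]{oeis}, and the corresponding labeled numbers are $8\cdot6!$ and $152\cdot7!$.

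\begin{thebibliography}{99}
\bibitem{ak} O. Ahlman and V. Koponen, Limit laws and automorphism groups of random nonrigid structures, arXiv:1305.3097.
\bibitem{bll} F. Bergeron, G. Labelle and P. Leroux, \emph{Combinatorial Species and Tree-like Structures}, Cambridge University Press, 1998.
\bibitem{bhmv} B. Bychawski, A. Hujdurovi\'c, \DJ. Mitrovi\'c and G. Verret, Asymptotical results on the automorphism groups of canonical double cover of graphs, arXiv:2610.30373.
\bibitem{cfi} J.-Y. Cai, M. F\"urer and N. Immerman, An optimal lower bound on the number of variables for graph identification, \emph{Combinatorica} 12 (1992), 389--410.
\bibitem{cameron} P. J. Cameron, On graphs with given automorphism group, \emph{European J. Combin.} 1 (1980), 91--96.
\bibitem{fgr} F. F\"urnsinn, M. Gangl and M. Rubey, Unexpectedly, a symmetry on unlabeled graphs, arXiv:2505.03665.
\bibitem{gl} I. M. Gessel and J. Li, Enumeration of point-determining graphs, \emph{J. Combin. Theory Ser. A} 118 (2011), 591--612; arXiv:0705.0042.
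\bibitem{gj} I. P. Goulden and D. M. Jackson, An inversion theorem for cluster decompositions of sequences with distinguished subsequences, \emph{J. London Math. Soc.} 20 (1979), 567--576.
\bibitem{hp} F. Harary and E. M. Palmer, \emph{Graphical Enumeration}, Academic Press, 1973.
\bibitem{hardt} A. Hardt, P. McNeely, T. Phan and J. M. Troyka, Combinatorial species and graph enumeration, arXiv:1312.0542.
\bibitem{mm} M. Maia and M. M\'endez, On the arithmetic product of combinatorial species, \emph{Discrete Math.} 308 (2008), 5407--5427.
\bibitem{mp} A. Montero and P. Poto\v cnik, Vertex-transitive graphs with small motion and transitive permutation groups with small minimal degree, arXiv:2405.10088.
\bibitem{oeis} OEIS Foundation, \emph{The On-Line Encyclopedia of Integer Sequences}, oeis.org.
\bibitem{pd} \'E. de Panafieu and S. Dovgal, Symbolic method and directed graph enumeration, arXiv:1903.09454.
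\bibitem{read} R. C. Read, The enumeration of mating-type graphs, Report CORR 89-38, University of Waterloo, 1989.
\end{thebibliography}
\end{document}
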